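\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}

\title{Running scattering length and universal relations for disordered Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Universal relations are derived for two-component fermions with zero-range interaction in a Gaussian white-noise potential. In three dimensions the interaction and the disorder cannot be renormalized separately: the inverse scattering length runs logarithmically, with a coefficient that receives no higher-order corrections. The momentum distribution then has a $1/k^5$ term proportional to the product of the disorder variance and Tan's contact. This term is missing from the known relations, and it dominates the known $1/k^5$ term at weak disorder. We find it in closed form for unequal masses and spin-dependent disorder, and we find its equal-mass counterpart in all dimensions $2\le d<4$. We also obtain a finite three-dimensional energy relation and a new scale anomaly in the pressure.
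\end{abstract}

\maketitle

\section{Introduction}
The thermodynamics of fermions with zero-range interaction is tied to their short-distance correlations by one quantity, the contact $\C$. Tan showed \cite{Tan} that it fixes the $1/k^4$ tail of the momentum distribution, the derivative of the energy with respect to the scattering length, and the deviation of the pressure from its scale-invariant value. Braaten and Platter \cite{Braaten} traced these results to the operator product expansion (OPE). The relations were extended to unequal masses \cite{Combescot} and other dimensions \cite{Werner,Valiente}, and were confirmed experimentally \cite{Stewart,Kuhnle}. The contact also enters the density response at large momentum \cite{Son,Hofmann,HZ}. As a result, the second-order energy of an impurity in a paired Fermi gas diverges logarithmically \cite{Yi}, with a coefficient proportional to $\C$ \cite{Pierce,Alhyder}.

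Weak disorder in the BCS-BEC crossover has been studied within approximate many-body schemes \cite{Orso,Han,Palestini}. Universal relations for a white-noise potential of strength $h$ were proposed by Pastukhov \cite{Pastukhov}. With $\lambda=(2mh)^2$ and spin densities $n_\sigma$, his three-dimensional tail is $(\C+\lambda n_\sigma)/k^4+3\lambda^2n_\sigma/(8k^5)$. It was deduced, along with energy and pressure relations, from the premise that the clean two-body renormalization and a shift of the mean potential make the theory finite.

In this paper we show that this premise fails in three dimensions, and we derive the complete relations. If the disorder is cut off at momentum $\Lambda$, the limit $\Lambda\to\infty$ requires the bare scattering length
\begin{equation}\label{main_a}
\frac{1}{a_\Lambda}=\frac1a-m^2h^2\ln(\Lambda b),
\end{equation}
where $b$ is an arbitrary reference length. The disorder-averaged momentum distribution is
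\begin{equation}\label{main_N}
\overline N_{k\sigma}=\frac{\C+\lambda n_\sigma}{k^4}+\frac{3\lambda(\pi\C+\lambda n_\sigma)}{8k^5}+o(k^{-5}).
\end{equation}
Neither coefficient is corrected at higher orders in $h$. We extend both formulas to unequal masses and spin-dependent disorder, and the second one to $2\le d<4$. The three-dimensional energy relation of Ref.~\cite{Pastukhov} diverges whenever $h^2\C\ne0$, and we replace it by Eq.~(\ref{energy}).

The closest precursor of Eq.~(\ref{main_a}) is the impurity logarithm of Refs.~\cite{Pierce,Alhyder}. For equal masses and a spin-independent potential, the contact term of the clean static response, and hence the logarithm in the energy at order $h^2$, is the heavy-impurity case of those works. What we add is the complete renormalization of the disordered gas, the mixed terms of its momentum distribution, the general masses and dimensions, and the thermodynamic relations.

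\section{Formulation}
\subsection{Model description}
We set $\hbar=1$ and write $\int_{\bf q}=\int d^dq/(2\pi)^d$. Fermions in the spin states $\sigma=1,2$ have masses $m_\sigma$, reduced mass $m_r$ and total density $n=n_1+n_2$. They move in the potentials $\overline V_\sigma+V_\sigma({\bf r})$, where $\overline V_\sigma$ is a constant counterterm. The fields $u_\sigma=2m_\sigma V_\sigma$ are Gaussian, with zero mean and
\begin{equation}
\overline{u_\sigma({\bf r})u_{\sigma'}({\bf 0})}=\lambda_{\sigma\sigma'}\int_{q<\Lambda}e^{i{\bf q}\cdot{\bf r}}.
\end{equation}
For expressions bilinear in these fields we use the notation $\av{u_\sigma u_{\sigma'}}=\lambda_{\sigma\sigma'}$. The model of Ref.~\cite{Pastukhov}, called symmetric below, has $m_\sigma=m$ and $V_1=V_2$, so that all $\lambda_{\sigma\sigma'}=\lambda$.

We take the zero-range limit of the interaction before $\Lambda\to\infty$. Each realization is then a gas in a smooth potential, to which Tan's relations apply \cite{Tan,Werner}. In particular, for $d=3$ the averaged energy and contact densities obey
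\begin{equation}\label{adiabatic}
\frac{\partial\E}{\partial a_\Lambda^{-1}}=-\frac{\C}{8\pi m_r}.
\end{equation}
We consider equilibrium states in the thermodynamic limit. Derivatives of $\E$ are taken at fixed entropy and particle numbers.

We also need the static density response
\begin{equation}
\chi_{\sigma\sigma'}(q)=\int_0^\beta\! d\tau\!\int\! d{\bf r}\,e^{-i{\bf q}\cdot{\bf r}}\,
\overline{\langle\hat n_\sigma({\bf r},\tau)\hat n_{\sigma'}({\bf 0},0)\rangle_c},
\end{equation}
where the connected part is taken before the disorder average. In the symmetric model, with $\chi=\sum_{\sigma\sigma'}\chi_{\sigma\sigma'}$, Gaussian integration by parts gives
\begin{equation}\label{parts}
\overline{V\langle\hat n\rangle}=-h^2\int_{q<\Lambda}\chi(q).
\end{equation}
Both $\overline N_{k\sigma}$ and $\chi(q)$ are understood as averages over directions.

\subsection{Power counting}\label{sec_count}
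Call a momentum hard if it is of the order of the large variable ($k$, $q$ or $\Lambda$), and soft otherwise. The OPE splits every graph into a hard subgraph, which gives a state-independent coefficient, and a soft remainder, which gives an expectation value. We expand in the disorder to arbitrary order and treat the interaction exactly.

For static observables a hard fermion is far off shell and lives for a time of order $m/k^2$. Hard fermion lines therefore form clusters that shrink to local operators. A disorder line carries no frequency and can join clusters at arbitrary times, which is a known feature of quenched averages \cite{Aharony}. The general term of the expansion is thus
\begin{equation}\label{term}
\lambda^l g^{-j}\,\overline{\Big\langle O_0({\bf r},0)\prod_{i=1}^{r}\int d\tau_i\,O_i({\bf r},\tau_i)\Big\rangle_c}.
\end{equation}
Here $l$ counts the hard disorder lines, $j\ge0$, and $g\propto a^{d-2}$ is the two-body coupling. If $O_i$ has scaling dimension $\Delta_i$, the term has dimension
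\begin{equation}
\mathcal D=l(4-d)+j(d-2)+\Delta_0+\sum_{i=1}^r(\Delta_i-2).
\end{equation}
Up to logarithms, it contributes $k^{-\mathcal D}$ to $\overline N_{k\sigma}$, $q^{d-2-\mathcal D}$ to $\chi$, and $\Lambda^{d+2-\mathcal D}$ to $\E$.

The vacuum has no fermion loops, so every cluster has soft fermion legs and $\Delta_i\ge d$. The scalar operators that conserve both particle numbers are the following \cite{Braaten,NS}.

(i) One-body operators: the densities, with $\Delta=d$, and operators with derivatives or a soft potential, with $\Delta\ge d+2$.

(ii) Two-body operators: the contact, with $\Delta=4$, and operators with $\Delta\ge6$.

(iii) Operators with three or more particles. In $d=3$ they have $\Delta\ge5+2s$, where $s$ is the lowest hyperradial exponent of such a cluster \cite{WC06,NS}. We assume $s>0$, that is, no Efimov effect, as Tan's relations themselves require. For equal masses the lowest known dimension is $8.55$. For $d\ne3$ we treat only equal masses and assume $\Delta>6$, in accordance with the few-body results \cite{NS10}.

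Consider first $r\ge1$. Momentum conservation forces at least two ends of hard disorder lines onto each cluster. For $\overline N_{k\sigma}$ and $\E$ this means $l\ge r+1$, and hence $\mathcal D\ge4+2r\ge6$. For $\chi$ the two probes can replace one line, and $\mathcal D\ge d+2$. These terms lie beyond the orders we retain.

Now take $r=0$. The coefficient of a one-body operator can be computed with a single particle, so it has $j=0$. Terms with $l=0$ belong to the clean gas in a smooth potential. They require no new counterterm, and their two-body contribution to $\overline N_{k\sigma}$ is $\C/k^4+O(k^{-6})$ \cite{Werner}. For $2<d<4$ the first two orders are therefore
\begin{align}
\overline N_{k\sigma}:&\quad \{\C,\ \lambda n\}\,k^{-4},\quad\{\lambda\C,\ \lambda^2n\}\,k^{d-8},\label{list_N}\\
\chi:&\quad n\,q^{-2},\quad\{\C,\ \lambda n\}\,q^{d-6}.\label{list_chi}
\end{align}
In $d=3$ the divergences of $\E$ have $l\ge1$ and $\mathcal D\le5$. There are exactly three:
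\begin{equation}\label{list_E}
\lambda n\Lambda,\qquad\lambda^2n\ln\Lambda,\qquad\lambda\C\ln\Lambda.
\end{equation}

Every coefficient in these lists follows from one particle through order $\lambda^2$ or from two particles at order $\lambda$. Further disorder lines raise $\mathcal D$ and cannot change it. We extract the coefficients by the method of regions \cite{Beneke}: all soft scales are set to zero, and power-divergent integrals are assigned their finite parts. In particular, integrals without a scale vanish.

\subsection{Single particle in random potential}
For a unit vector $\hat{\bf k}$ define
\begin{align}
&G(\alpha,\beta)=\int_{\bf q}\frac{1}{q^{2\alpha}|{\bf q}+\hat{\bf k}|^{2\beta}}\nonumber\\
&=\frac{\Gamma(\frac d2-\alpha)\Gamma(\frac d2-\beta)\Gamma(\alpha+\beta-\frac d2)}
{(4\pi)^{d/2}\Gamma(\alpha)\Gamma(\beta)\Gamma(d-\alpha-\beta)},
\end{align}
and let $B_d=G(1,1)$. Then $B_3=1/8$ and $G(2,1)=(3-d)B_d$.

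Drop the spin index and start from a particle at rest. The corrections to its wave function are $\psi_1=-u_{\bf k}/k^2$ and $\psi_{j+1}({\bf k})=-k^{-2}\int_{\bf q}u_{{\bf k}-{\bf q}}\psi_j({\bf q})$. The average of $|\psi_1|^2$ gives $\lambda/k^4$. In $|\psi_2|^2$ and $2\,{\rm Re}\,\psi_1^*\psi_3$ only the crossed contractions have a scale, and they give $B_d$ and $2B_d$. The one-body part of the tail is thus
\begin{equation}\label{N1}
\frac{\lambda n}{k^4}+\frac{3B_d\lambda^2n}{k^{8-d}},
\end{equation}
as found in Ref.~\cite{Pastukhov}.

The energy shift $\delta\varepsilon$ of the particle is given by
\begin{equation}
-2m\,\delta\varepsilon=\lambda\!\int_{\bf q}\frac1{q^2}
+\lambda^2\!\int_{{\bf q},{\bf q}'}\frac{q^{-2}q'^{-2}+q^{-4}}{|{\bf q}+{\bf q}'|^2}.
\end{equation}
The response follows by replacing one disorder line with the probe. The crossed graph yields $2B_d$. The nested graph yields zero for its outer line and $G(2,1)$ for its inner line. The one-body part of $\chi$ is therefore
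\begin{equation}\label{chi1}
4mn\left(\frac1{q^2}+\frac{y_n\lambda}{q^{6-d}}\right),\qquad y_n=(5-d)B_d.
\end{equation}
In $d=3$ the first two divergences in (\ref{list_E}) are removed by the known counterterm \cite{Pastukhov}
\begin{equation}\label{Vbar}
2m_\sigma\overline V_\sigma=\frac{\lambda_{\sigma\sigma}\Lambda}{2\pi^2}
+\frac{\lambda_{\sigma\sigma}^2}{16\pi^2}\left[\ln(\Lambda b)+c_0\right].
\end{equation}
The number $c_0$ only sets the zero of energy. We fix it in Sec.~\ref{sec_energy}.

\subsection{Two particles in random potential}\label{sec_two}
Let $d=3$, with arbitrary masses and covariances. Define
\begin{equation}
x_\sigma=\frac{m_\sigma}{m_1+m_2}=\cos^2\theta_\sigma,\qquad\zeta=\sqrt{x_1x_2},
\end{equation}
so that $\theta_1+\theta_2=\pi/2$. With ${\bf P}={\bf p}_1+{\bf p}_2$ and ${\bf p}=x_2{\bf p}_1-x_1{\bf p}_2$, the kinetic energy multiplied by $2m_r$ is
\begin{equation}
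D=x_2p_1^2+x_1p_2^2=p^2+\zeta^2P^2.
\end{equation}
The zero-energy Schr\"odinger equation and the Bethe-Peierls condition read
\begin{align}
&D\Psi+\int_{\bf q}\big[x_2u_{1{\bf q}}\Psi({\bf p}_1-{\bf q},{\bf p}_2)\nonumber\\
&\qquad\quad+x_1u_{2{\bf q}}\Psi({\bf p}_1,{\bf p}_2-{\bf q})\big]=S({\bf P}),\label{Schr}\\
&\int_{\bf p}\left[\Psi-\frac{S({\bf P})}{p^2}\right]=-\frac{S({\bf P})}{4\pi a_\Lambda}.\label{BP}
\end{align}
The unperturbed solution is $\Psi_0=(2\pi)^3\delta({\bf P})S_0/p^2$, with $\C=|S_0|^2$. The integrals below follow from $\int_{\bf p}(p^2+\nu^2)^{-1}=-\nu/4\pi$ and
\begin{equation}\label{master}
\int_{\bf p}\frac{1}{(|{\bf p}+{\bf k}|^2+\alpha^2)(p^2+\nu^2)}=\frac{1}{4\pi k}\arctan\frac{k}{\alpha+\nu}.
\end{equation}
Higher powers of the denominators are obtained by differentiation. Finite parts are obtained by dropping the pole $1/\alpha$ as $\alpha\to0$.

\emph{First order.} Equation~(\ref{Schr}) gives
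\begin{equation}\label{Psi1}
\Psi_1=-\frac{S_0}{D}\left(U+\frac{v}{P^2}\right),\quad U=\frac{x_2u_1}{p_2^2}+\frac{x_1u_2}{p_1^2},
\end{equation}
where the fields are taken at momentum ${\bf P}$, and $-S_0v/P^2$ is the correction to $S$. In the hard region, condition (\ref{BP}) becomes $\int_{\bf p}\Psi_1=0$. Since $\int_{\bf p}D^{-1}=-\zeta P/4\pi$ and $\int_{\bf p}U/D=(\theta_1u_1+\theta_2u_2)/(4\pi P)$, we find
\begin{equation}
v=(\theta_1u_1+\theta_2u_2)/\zeta.
\end{equation}
We also write $w=u_1-u_2$.

\emph{Energy.} The second-order shift is
\begin{equation}
\delta\E=-\frac{\C}{2m_r}\int_{{\bf P},{\bf p}}\frac{\av{U(U+v/P^2)}}{D}.
\end{equation}
The integrals in $U^2/D$ are
\begin{equation}
\int_{\bf p}\frac{x_2^2}{Dp_2^4}=\int_{\bf p}\frac{x_1^2}{Dp_1^4}=-\int_{\bf p}\frac{x_1x_2}{Dp_1^2p_2^2}=-\frac{\zeta}{4\pi P^3},
\end{equation}
where the last one uses $D/(p_1^2p_2^2)=x_2/p_2^2+x_1/p_1^2$. Therefore
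\begin{equation}\label{dE}
\delta\E=-\frac{\C\,\Theta}{8\pi m_r}\int_{\bf P}\frac1{P^3},\qquad\Theta=\zeta\av{v^2-w^2}.
\end{equation}
Explicitly, $\Theta=\sum_{\sigma\sigma'}Q_{\sigma\sigma'}\lambda_{\sigma\sigma'}$ with
\begin{equation}\label{Q}
Q_{\sigma\sigma'}=\frac{\theta_\sigma\theta_{\sigma'}}{\zeta}-(-1)^{\sigma+\sigma'}\zeta.
\end{equation}
The integral in (\ref{dE}) grows as $(\ln\Lambda)/2\pi^2$. By Eq.~(\ref{adiabatic}), this last divergence in (\ref{list_E}) is cancelled in every state if
\begin{equation}\label{running}
\frac1{a_\Lambda}=\frac1a-\eta\ln(\Lambda b),\qquad\eta=\frac{\Theta}{2\pi^2}.
\end{equation}
In the symmetric model $v=\pi u$, $w=0$ and $\zeta=1/2$. Hence $\eta=\lambda/4$, which is Eq.~(\ref{main_a}).

\emph{Momentum distribution.} The averaged second-order wave function has ${\bf P}=0$. Apart from a change of $S_0$, iteration of (\ref{Schr}) gives
\begin{align}
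\overline\Psi_2(k)={}&\frac{S_0}{k^2}\int_{\bf p}\frac{1}{p^2+k^2\cot^2\theta_1}
\bigg[\frac{x_2\lambda_{11}}{k^2}+\frac{x_1\lambda_{12}}{p^2}\nonumber\\
&+\frac{\av{u_1v}}{|{\bf p}-{\bf k}|^2}\bigg]+(1\leftrightarrow2).
\end{align}
The three integrals equal $-\zeta\lambda_{11}$, $\zeta\lambda_{12}$ and $\theta_1\av{u_1v}$, each divided by $4\pi k$. Thus
\begin{equation}\label{Psi2}
\overline\Psi_2(k)=\frac{S_0\Theta}{4\pi k^3}.
\end{equation}
Inserting this tail into (\ref{BP}) reproduces the logarithm in (\ref{running}). Its interference with $\Psi_0$ adds $\C\Theta/(2\pi k^5)$ to $\overline N_{k\sigma}$.

The remaining contribution to $\overline N_{k1}$ is $\overline{|\Psi_1|^2}$, integrated over ${\bf p}_2$ at ${\bf p}_1={\bf k}$. Set $k=1$ and $\nu=\tan\theta_1$, so that $D=x_1(p_2^2+\nu^2)$, and define
\begin{equation}
I_{ij}=8\pi\nu\int_{\bf p}\frac{1}{p^{2i}|{\bf p}+\hat{\bf k}|^{2j}(p^2+\nu^2)^2}.
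\end{equation}
Equation~(\ref{master}), with partial fractions for $I_{11}$, gives
\begin{align}
&I_{00}=1,\quad I_{10}=\nu^{-2},\quad I_{20}=-3\nu^{-4},\quad I_{01}=x_1,\nonumber\\
&I_{02}=x_1^2(1-4x_2),\quad I_{11}=2\theta_1\nu^{-3}-x_1\nu^{-2}.
\end{align}
Expanding the square of (\ref{Psi1}), we obtain $\C/(8\pi\nu k^5)$ times
\begin{equation}
\av{w^2-4u_1w+(1-4x_2)v^2-2vw+4\theta_1u_1v/\zeta}.
\end{equation}
Together with the interference term, this gives the mixed tail $\tau_1\C/k^5$, where
\begin{equation}\label{tau}
\tau_1=\frac{\cot\theta_1}{8\pi}\av{(v-w)^2-4x_2w^2+4u_1(\theta_1v/\zeta-w)}.
\end{equation}
The coefficient $\tau_2$ follows from $1\leftrightarrow2$, which reverses the sign of $w$. In the symmetric model $\tau_\sigma=3\pi\lambda/8$.

Each discarded power divergence belongs to a lower-order term. The one at $p_2\to0$ builds $n_1$ in $\lambda_{11}n_1/k^4$. The one at $P\to0$ is the disorder correction to $\C$ in $\C/k^4$. The ultraviolet one in $\overline\Psi_2$ is cancelled by (\ref{Vbar}). All are linear, and no logarithm accompanies them, because the next term of each expansion is odd in the integration momentum.

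Equation~(\ref{tau}) can be checked with the mass-derivative argument of Ref.~\cite{Pastukhov}, once (\ref{running}) is included. Differentiate $\E$ with respect to $m_1$ at fixed $V_\sigma$ and $m_r/a$. The result must be finite. The term $\tau_1\C\ln\Lambda/(4\pi^2m_1)$ in the kinetic energy must then cancel against the derivative of the new counterterm, which requires
\begin{equation}
\tau_1=\frac{m_1^2}{4\pi m_r^2}\frac{\partial(m_r\Theta)}{\partial m_1}.
\end{equation}
The operator $m_1\partial_{m_1}$ maps $u_1$, $\theta_1$, $\theta_2$, $\ln m_r$ and $\ln\zeta$ to $u_1$, $-\zeta/2$, $\zeta/2$, $x_2$ and $(x_2-x_1)/2$, respectively. Substitution reproduces (\ref{tau}) for all masses and covariances.

\subsection{Dimer in arbitrary dimension}\label{sec_dimer}
In the symmetric model the order-$\lambda$ problem can be solved at finite binding energy in any dimension. Set $2m=1$, let the dimer energy be $-2\kappa^2$, and write $D_p=p^2+\kappa^2$. Then $\Psi_0=S_0/D_p$, and
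\begin{equation}
\Psi_1=-u_{\bf P}S_0\left[\frac1{D_{p_1}D_{p_2}}+\frac{F(P)}{D_{p_1}+D_{p_2}}\right].
\end{equation}
The boundary condition $\int_{\bf p}(\Psi-S/D_p)=0$ determines $F$:
\begin{equation}\label{F}
\frac{F(P)}2\int_{\bf p}\left[\frac1{D_p}-\frac1{D_p+P^2/4}\right]=\int_{\bf p}\frac1{D_{p_1}D_{p_2}}.
\end{equation}
The second-order energy is $-(\lambda/2)\int_{P<\Lambda}\chi_D(P)$, with
\begin{equation}\label{chiD}
\frac{\chi_D(P)}2=S_0^2\int_{\bf p}\left[\frac2{D_{p_1}^2D_{p_2}}+\frac{F(P)}{D_{p_1}D_{p_2}}\right].
\end{equation}
For a normalized dimer in $d=3$ we have $S_0^2=8\pi\kappa$, and
\begin{equation}
\frac{\chi_D}2=\frac2{P^2+4\kappa^2}+\frac{4\kappa\arctan^2(P/2\kappa)}{P^2\big(\sqrt{\kappa^2+P^2/4}-\kappa\big)}.
\end{equation}
At large $P$ this equals $2/P^2+2\pi^2\kappa/P^3+O(P^{-4})$. To first order in $\lambda$, the energy measured from that of two separate atoms is therefore
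\begin{equation}\label{binding}
-2\kappa^2-\lambda\kappa\left[\ln(\Lambda/\kappa)+O(1)\right].
\end{equation}
This result uses neither the OPE nor finite parts. It shows directly that no one-body counterterm makes the binding energy finite, whereas $\kappa=1/a_\Lambda$ from Eq.~(\ref{main_a}) does.

For the momentum distribution we omit the disorder modes below a fixed small momentum. This regulates the free center-of-mass motion and leaves the hard coefficients unchanged. Up to multiples of $1/D_k$ and $1/D_k^2$, we have $\overline\Psi_2=(\lambda S_0/D_k)\int_{\bf p}F(P)/(D_k+D_p)$, where ${\bf P}={\bf k}+{\bf p}$. Adding $2\Psi_0\overline\Psi_2$ to $\int_{\bf p}\overline{|\Psi_1|^2}$ gives
\begin{equation}\label{ND}
\delta\overline N_k=\frac{c_1}{D_k^2}+\frac{c_2}{D_k^3}
+\lambda\C\!\int_{\bf p}\!\left[\frac{2F}{D_k^2D_p}+\frac{F^2}{(D_k+D_p)^2}\right],
\end{equation}
where $c_1$ and $c_2$ do not depend on $k$.

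Let $2<d<4$. In the hard region, Eq.~(\ref{F}) gives $F=\gamma_d/P^2$ with
\begin{equation}
\gamma_d=\frac{4\sqrt\pi\,\Gamma(d/2)}{\Gamma(\frac{d-1}2)},\qquad\gamma_3=2\pi.
\end{equation}
The hard part of (\ref{chiD}) is $y_C\,\C/P^{6-d}$, where
\begin{equation}\label{yC}
y_C=(\gamma_d+6-2d)B_d.
\end{equation}
The hard part of (\ref{ND}) is $t_d\lambda\C/k^{8-d}$, with $t_d=2\gamma_dB_d+\gamma_d^2J$ and
\begin{align}
J&=\int_{\bf p}\frac1{|{\bf p}+\hat{\bf k}|^4(p^2+1)^2}\nonumber\\
&=\frac{\Gamma(4-\frac d2)}{(4\pi)^{d/2}}\int_0^1dy\,y(1-y)(1-y^2)^{d/2-4}.
\end{align}
By analytic continuation, the $y$ integral equals $1/(d-6)-\Gamma(\frac32)\Gamma(\frac d2-3)/[2\Gamma(\frac{d-3}2)]$. Hence
\begin{equation}\label{td}
t_d=\gamma_dB_d\left\{2-2^{d-4}\left[(d-2)(4-d)+\frac{d-3}4\gamma_d\right]\right\}.
\end{equation}
In particular $t_3=3\pi/8$, in agreement with Sec.~\ref{sec_two}.

In $d=2$, with $a=1/\kappa$, Eq.~(\ref{F}) gives
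\begin{equation}
F(P)=\frac{8\,{\rm arsinh}(Pa/2)}{P\sqrt{P^2+4\kappa^2}\,\ln(1+P^2a^2/4)}.
\end{equation}
At large $P$ we thus have $f\equiv P^2F=4+4\ln2/\ln(Pa)+O(\ln^{-2}Pa)$. Two regions of (\ref{ND}) produce logarithms at order $k^{-6}$. The region $\kappa\ll p\ll k$ contributes $4\lambda\C\ln(ka)/(\pi k^6)$. In the region $\kappa\ll P\ll k$, the angular average of $(D_k+D_p)^{-2}$ is $(1+P^2/2k^2)/4k^4$ to the required order. Its first term is absorbed in the contact, and what remains is
\begin{align}
&\frac{\lambda\C}{2\pi k^6}\int_\kappa^k\frac{dP}{P}\left(2f+\frac{f^2}8\right)\nonumber\\
&\quad=\frac{\lambda\C}{\pi k^6}\left[5\ln ka+6\ln2\,\ln\ln ka+O(1)\right].\label{log2}
\end{align}

\section{Universal relations}
\subsection{Contacts}
We can now insert the coefficients into (\ref{list_N}) and (\ref{list_chi}). In three dimensions, at any temperature and polarization,
\begin{align}
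\overline N_{k\sigma}&=\frac{\C+\lambda_{\sigma\sigma}n_\sigma}{k^4}
+\frac{\tau_\sigma\C+\frac38\lambda_{\sigma\sigma}^2n_\sigma}{k^5}+o(k^{-5}),\label{N3}\\
\chi_{\sigma\sigma'}&=\delta_{\sigma\sigma'}m_\sigma n_\sigma\left(\frac4{q^2}+\frac{\lambda_{\sigma\sigma}}{q^3}\right)\nonumber\\
&\quad+\frac{m_\sigma m_{\sigma'}}{\pi m_r}\frac{Q_{\sigma\sigma'}\C}{q^3}+o(q^{-3}),\label{chi3}
\end{align}
with $\tau_\sigma$ and $Q_{\sigma\sigma'}$ given by (\ref{tau}) and (\ref{Q}). Here $\C$ is the full contact of the disordered gas. The momenta must be large compared with $n^{1/3}$, $1/|a|$, $\lambda_{\sigma\sigma}$ and the thermal momentum.

For the symmetric model in $2<d<4$,
\begin{align}
\overline N_{k\sigma}&=\frac{\C+\lambda n_\sigma}{k^4}+\frac{\lambda(t_d\C+3B_d\lambda n_\sigma)}{k^{8-d}}+\dots,\label{Nd}\\
\frac{\chi(q)}{4m}&=\frac n{q^2}+\frac{y_C\C+y_n\lambda n}{q^{6-d}}+\dots.\label{chid}
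\end{align}
The terms with $t_d$ and $y_C$ are absent from Ref.~\cite{Pastukhov}. That work also has $2B_d$ in place of $y_n=(5-d)B_d$, and the two agree only at $d=3$.

In two dimensions the subleading order merges with all other terms of dimension six. Among these, only $\lambda^2n_\sigma$ and $\lambda\C$ have coefficients with a hard loop, so only they can carry logarithms of $k$. In (\ref{N1}), $B_dk^{d-4}$ is replaced by $\int_{\bf q}(D_qD_{|{\bf q}+{\bf k}|})^{-1}\simeq\ln(ka)/(\pi k^2)$. Adding the two regions found in Sec.~\ref{sec_dimer}, we obtain
\begin{align}
\overline N_{k\sigma}={}&\frac{\C+\lambda n_\sigma}{k^4}+\frac{3\lambda}{\pi k^6}\big[(3\C+\lambda n_\sigma)\ln ka\nonumber\\
&+2\C\ln2\,\ln\ln ka\big]+O(k^{-6}).\label{N2}
\end{align}
The scattering length does not run for $d<3$, because the integral of $y_C\C/q^{6-d}$ converges.

\subsection{Energy relation}\label{sec_energy}
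Consider the symmetric model in $d=3$. By (\ref{N3}) and (\ref{chi3}), the following integrals converge:
\begin{align}
\mathcal K&=\sum_\sigma\int_{\bf k}k^2\bigg[\overline N_{k\sigma}-\frac{\C+\lambda n_\sigma}{k^4}
-\frac{3\lambda(\pi\C+\lambda n_\sigma)}{8k^4(k+b^{-1})}\bigg],\nonumber\\
\mathcal X&=\int_{\bf q}\left[\frac{\chi(q)}{2m}-\frac{2n}{q^2}-\frac{\pi\C+\lambda n}{2q^2(q+b^{-1})}\right].
\end{align}
We set $2m=1$ in the derivation and restore it in the results. At fixed $a$ and $b$, the Hellmann-Feynman theorem and Eqs.~(\ref{adiabatic}) and (\ref{parts}) give
\begin{equation}
\lambda\partial_\lambda\E=n\lambda\partial_\lambda\overline V+\frac{\lambda\C}{8\pi}\ln(\Lambda b)-\frac\lambda2\int_{q<\Lambda}\chi.
\end{equation}
The first two terms supply the subtractions in $\mathcal X$. Of the three terms in (\ref{list_chi}), only $\lambda n$ contains a hard disorder line, so only its coefficient is distorted at $q\sim\Lambda$. The distortion adds a pure number times $\lambda^2n$, and we choose $c_0$ in (\ref{Vbar}) to cancel it. This gives the disorder sweep theorem
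\begin{equation}\label{sweep}
\frac{\partial\E}{\partial\lambda}=-\frac{\mathcal X}{4m}.
\end{equation}

No freedom in the counterterms remains. The energy itself receives further finite contributions from momenta near the cutoff, which are most easily found in $d=3-\epsilon$. For $2<d<3$, Tan's theorem \cite{Valiente} states that the kinetic and interaction energies add up to $\sum_\sigma\int_{\bf k}k^2(\overline N_{k\sigma}-\C/k^4)+\xi_0\C$. Here $\xi_0$ is the inverse coupling, normalized so that $\partial\E/\partial\xi_0=-\C$. Write $\overline V=\lambda\int_{q<\Lambda}q^{-2}+V_0$ and use (\ref{parts}). The cutoff can then be removed, and
\begin{align}
\E&=\mathcal K_0-\lambda\mathcal X_0+\xi_0\C+V_0n,\label{Ed}\\
\partial_\lambda\E&=-\tfrac12\mathcal X_0-\C\,\partial_\lambda\xi_0+n\,\partial_\lambda V_0,\label{sweepd}
\end{align}
where $\mathcal K_0$ and $\mathcal X_0$ are $\mathcal K$ and $\mathcal X$ without their last subtractions. From (\ref{Nd}) and (\ref{chid}), up to $O(\epsilon)$,
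\begin{align}
\mathcal K_0&=\mathcal K+\lambda\mathcal L\,(2t_d\C+3B_d\lambda n),\nonumber\\
\mathcal X_0&=\mathcal X+2\mathcal L\,(y_C\C+y_n\lambda n),
\end{align}
with $\mathcal L=\int_{\bf q}q^{d-5}/(q+b^{-1})=1/(4\pi^2\epsilon)+O(1)$. Now choose
\begin{equation}
\xi_0=\frac1{2\pi a}-\lambda y_C\mathcal L,\qquad V_0=\frac12\lambda^2y_n\mathcal L.
\end{equation}
Equation~(\ref{sweepd}) then reduces to (\ref{sweep}). By (\ref{list_E}), this scheme and the cutoff scheme could differ only by finite multiples of $\lambda\C$ and $\lambda^2n$. Either would alter (\ref{sweep}), so the two schemes have the same $a$ and the same zero of energy.

In (\ref{Ed}), the factor $\lambda\mathcal L$ multiplies $(2t_d-3y_C)\C+(3B_d-\frac32y_n)\lambda n$. Equations (\ref{chi1}), (\ref{yC}) and (\ref{td}) give
\begin{align}
2t_d-3y_C&=\frac\epsilon8(\pi^2+2\pi\ln2-6)+O(\epsilon^2),\nonumber\\
3B_d-\tfrac32y_n&=-\frac{3\epsilon}{16}+O(\epsilon^2).
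\end{align}
The poles cancel, and the limit $\epsilon\to0$ yields the energy relation
\begin{equation}\label{energy}
2m\E=\mathcal K-\lambda\mathcal X+\frac{\C}{2\pi a}+c_*\lambda\C-\frac{3\lambda^2n}{64\pi^2},
\end{equation}
where
\begin{equation}
c_*=\frac{\pi^2+2\pi\ln2-6}{32\pi^2}.
\end{equation}

The constant $c_*$ can be checked without leaving $d=3$. Multiply the disorder spectrum by $q^{-\delta}$. The coefficient $y_C$ is unchanged, and $\mathcal L\simeq1/(2\pi^2\delta)$. The calculation of Sec.~\ref{sec_two} now replaces $t_3$ by
\begin{align}
&G(\tfrac\delta2,2)+2G(\tfrac\delta2,1)+4\pi G(1+\tfrac\delta2,1)+2\!\int_0^\infty\!\frac{q^{-2-\delta}dq}{q^4+4}\nonumber\\
&\quad=\frac{3\pi}8+\frac\delta{32}(\pi^2+2\pi\ln2-6)+O(\delta^2).
\end{align}
The product $(2t_3-3y_C)\mathcal L$ again tends to $c_*$.

For $h=0$, Eq.~(\ref{energy}) is Tan's energy theorem. Equation (3.23) of Ref.~\cite{Pastukhov} lacks the two subtractions proportional to $\pi\C$. Evaluated with the actual tails, its energy density diverges as $(mh^2\C/4\pi)\ln\Lambda$.

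\subsection{Energy-pressure relation}
In $d=3$, multiply the lengths $a$ and $b$ and the size of the system by a common factor, and divide all $\lambda_{\sigma\sigma'}$ by it. At fixed entropy and particle numbers the energy is divided by the square of this factor. Differentiation gives
\begin{equation}
3p=\left(2+a\partial_a+b\partial_b-\lambda\partial_\lambda\right)\E,
\end{equation}
where $\lambda\partial_\lambda$ rescales all covariances together. The dependence on $b$ comes only from (\ref{Vbar}) and (\ref{running}). Hence, for general masses,
\begin{equation}
3p=2\E+\frac{(a^{-1}+\eta)\C}{8\pi m_r}-\lambda\partial_\lambda\E
+\sum_\sigma\frac{\lambda_{\sigma\sigma}^2n_\sigma}{32\pi^2m_\sigma}.
\end{equation}
In the symmetric model, Eq.~(\ref{sweep}) turns this into
\begin{equation}\label{pressure}
p=\frac23\E+\frac{\C}{12\pi ma}+\frac{mh^2}3\mathcal X+\frac{mh^2\C}{12\pi}+\frac{m^3h^4n}{6\pi^2}.
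\end{equation}
The last term is the anomaly found in Ref.~\cite{Pastukhov}. The term before it is a new anomaly, which appears already at order $h^2$.

As a check, vary $b$ at fixed $a_\Lambda$. Per unit of $\ln b$, the quantities $1/a$, $2m\E$ and $\mathcal X$ change by $\lambda/4$, $\lambda^2n/16\pi^2$ and $-(\pi\C+\lambda n)/4\pi^2$. These changes cancel in (\ref{pressure}), as they must.

Finally, $\mathcal X$ can be eliminated between (\ref{energy}) and (\ref{pressure}):
\begin{equation}\label{virial}
6m(2p-\E)=\mathcal K+\frac{3\C}{2\pi a}+\Big(c_*+\frac1{4\pi}\Big)\lambda\C+\frac{5\lambda^2n}{64\pi^2}.
\end{equation}
The energy is thus determined by the pressure and the momentum distribution, without a measurement of the density response.

\section{Summary and Discussion}
We have found the full set of counterterms for three-dimensional zero-range fermions in white noise, the subleading tails of their momentum distribution and static response, and the resulting thermodynamic relations. The derivation has the same status as the OPE derivation of Tan's relations. It holds to all orders in the disorder and assumes no particular phase of the gas, but it is not a mathematical construction of the many-body Hamiltonian. The need for the new counterterm does not depend on the OPE, as Eq.~(\ref{binding}) shows.

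The mixed term is the larger part of the $1/k^5$ tail at weak disorder. Its ratio to the one-body term is $\pi\C/(\lambda n_\sigma)$. In a degenerate gas near resonance this is of order $k_F\ell\gg1$, where $k_F$ is the Fermi momentum and $\ell=\pi/(mh)^2$ is the Born mean free path.

For a real Gaussian potential, $1/\Lambda$ is the correlation length and $a_\Lambda$ is the scattering length without disorder. Take $1/\ell\ll k_F\ll\Lambda$ near resonance, and choose $b=1/k_F$. Apart from a shift of the zero of energy, the cutoff then enters only through
\begin{equation}
\frac1{k_Fa}=\frac1{k_Fa_\Lambda}+\frac{\pi}{k_F\ell}\ln\frac{\Lambda}{k_F}.
\end{equation}
With logarithmic accuracy, spin-independent short-range disorder therefore moves the gas toward the BEC side of the crossover. Systems with the same $\ell$ and different correlation lengths should have the same contact when compared at equal $a$, which can be tested in simulations.

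The direction of the shift depends on the spin structure of the disorder. For equal masses, $\lambda_{11}=\lambda_{22}=\lambda$ and $\lambda_{12}=\rho\lambda$, Eq.~(\ref{running}) gives
\begin{equation}
\eta=\frac{\lambda}{8\pi^2}\left[\pi^2(1+\rho)-4(1-\rho)\right].
\end{equation}
The running vanishes at $\rho=-(\pi^2-4)/(\pi^2+4)$. More strongly anticorrelated potentials move the gas toward the BCS side.

\end{document}
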